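# Two rotations and a pencil: an elementary proof of the Bailet–Yoshinaga vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailet and Yoshinaga proved that the first cohomology of the Milnor fiber of an essential complex line arrangement has no monodromy eigenvalue of order $p^\ell>1$ if some line carries at most one point of multiplicity divisible by the prime $p$. We give a one-page proof, valid for eigenvalues of every order greater than one. It works with the ordinary cohomology of the Milnor fiber and uses only textbook algebraic topology.

## 1. Introduction

Let $\mathcal A$ be an arrangement of $d$ distinct lines in $\mathbb{CP}^2$, with reduced equation $Q(x,y,z)=0$ and complement $M$. Let $m_X$ be the number of lines of $\mathcal A$ through a point $X$. The arrangement is *essential* if its lines have no common point.

The Milnor fiber $F=\{Q=1\}\subset\mathbb C^3$ is a $d$-sheeted covering of $M$. Its deck group is generated by the monodromy $\rho$, which is multiplication by $\zeta=e^{2\pi i/d}$. Cohomology has complex coefficients unless stated otherwise, and a subscript $\lambda$ denotes the $\lambda$-eigenspace of $\rho^*$.

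**Theorem 1** (Bailet–Yoshinaga [BY, Theorem 1.3]). *Let $\mathcal A$ be essential, let $p$ be a prime, and let $\lambda$ have order $p^\ell$ dividing $d$, with $\ell\ge1$. If some line $H\in\mathcal A$ contains at most one point $X$ with $p\mid m_X$, then $H^1(F)_\lambda=0$.*

We prove the following stronger form.

**Theorem 2.** *Let $H\in\mathcal A$, and let $P\in H$ be a point missed by some line of $\mathcal A$. Suppose that $\lambda\neq1$ and that $\lambda^{m_X}\ne1$ for every intersection point $X\in H\setminus\{P\}$. Then $H^1(F)_\lambda=0$.*

To deduce Theorem 1, let $P$ be the exceptional point of $H$, or any point of $H$ if there is none. Some line misses $P$ because $\mathcal A$ is essential, and $\lambda^{m_X}=1$ would force $p\mid m_X$.

### Previous results and proofs

The case with no exceptional point is due to Libgober [Li] and was generalized by Cohen, Dimca and Orlik [CDO]. For real arrangements, Yoshinaga [Yo] allowed one exceptional point. For complex arrangements the following approaches are known.

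* **Reduction modulo $p$.** The proof in [BY] rests on the Papadima–Suciu inequality [PS1], which bounds $\dim H^1(F)_\lambda$ by the first Betti number of the Aomoto complex over $\mathbb F_p$. That Betti number is shown to vanish by degenerating Orlik–Solomon algebras. The degenerations can be replaced by the known local equations for cocycles [Fa], [PS2, Lemma 3.1]. This is the simplest earlier route I know. It still needs the modular inequality and the Orlik–Solomon theorem, and it treats only prime-power orders.
* **Perverse sheaves.** Bailet, Dimca and Yoshinaga [BDY, Proposition 4.3] treat all orders under an extra hypothesis, using Artin vanishing and the Nakai–Moishezon criterion. Theorem 2 in full follows from a theorem of Saito [Sa, Theorem 1], with a second line through $P$ taken as the line at infinity. Saito's proof uses a generic projection, the decomposition theorem and vanishing cycles.
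* **Hodge theory.** Xie [Xi, Theorem 1.5] proves the one-point vanishing theorem for general complex rank-one local systems, using logarithmic connections and Esnault–Viehweg vanishing. Xie, Yu and Zheng [XYZ] obtain a general vanishing criterion for $H^1(F)_\lambda$ from the Hodge index theorem on a smooth compactification of $F$.

### What is new

The contribution is the proof, all of which is in Section 2. Its inputs are homotopy lifting, Mayer–Vietoris, the homotopy sequence of a fiber bundle (see [Ha] for these), and general position. It needs no modular inequality, Orlik–Solomon algebra, local system, Lefschetz theorem, compactification or Hodge theory.

Localizing near one line is the idea of [Li] and [CDO]; Mayer–Vietoris arguments of this kind appear, for example, in [El]. Studying a complement through a pencil of lines goes back to Zariski and van Kampen. The simplification comes from **centering the pencil at the exceptional point $P$**. The members of this pencil close to $H$ sweep out a region that is cut only by the lines missing $P$. Two explicit rotations kill the $\lambda$-eigenspace over this region, and a single member of the pencil detects all of $H^1(F)_\lambda$. The multiplicity of $P$, and the multiplicities of the points off $H$, never enter.

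The last two sections are not needed for Theorems 1 and 2. Section 3 proves the second theorem of [BY], on the Aomoto complex, so that both main results of that paper are covered. Section 4 shows that our argument also gives Xie's one-point theorem, over any field and in a quantitative form.

## 2. Proof of Theorem 2

Choose coordinates with $H=\{x=0\}$ and $P=[0:1:0]$. On $\{z\ne0\}$ put $u=x/z$, $v=y/z$ and $w=1/z$. In the $(u,v)$-plane the lines through $P$ are the lines $u=\text{const}$, so

$$
f(u,v):=Q(u,v,1)=u\,g(u)\prod_{j=1}^r(v-a_ju-b_j),
$$

where $g$ is a polynomial with $g(0)\neq0$. The product runs over the lines missing $P$, so $r\ge1$. The part of $F$ where $z\neq0$ is

$$
\{(u,v,w): w^d=f(u,v)\ne0\},
$$

and $\rho$ multiplies $w$ by $\zeta^{-1}$. For $Y\subset\{f\ne0\}$, let $\widetilde Y$ be its preimage in $F$.

**Lemma.** *Suppose the circle acts on $Y$, and $f$ has winding number $m$ along each orbit $t\mapsto e^{2\pi it}\cdot y$, $0\le t\le1$. If $\lambda^m\ne1$, then $H^*(\widetilde Y)_\lambda=0$.*

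*Proof.* Lift the homotopy $(t,y)\mapsto e^{2\pi it}\cdot y$ to $\widetilde Y$, starting from the identity. Since $w^d=f$, the lift ends at the map multiplying $w$ by $\zeta^m$, which is $\rho^{-m}$. So $\rho^m$ acts trivially on $H^*(\widetilde Y)$. ∎

### Step 1. The eigenspace vanishes near $H$

Let $B$ be the set of values taken by the $b_j$. Choose $\delta>0$ so that the discs $|v-b|<2\delta$, for $b\in B$, are disjoint. Then choose $\varepsilon>0$ so that $g$ has no zero in $|u|<\varepsilon$ and $|a_j|\varepsilon<\delta$ for all $j$. The region

$$
T=\{(u,v): |u|<\varepsilon,\ f(u,v)\ne0\}
$$

is the union of the pairwise disjoint open sets $U_b=T\cap\{|v-b|<2\delta\}$ and the open set

$$
V=\{0<|u|<\varepsilon\}\times\{v:|v-b|>\delta\text{ for all }b\in B\}.
$$

Let the circle $|s|=1$ act on these pieces as follows.

* **On $V$ and on each $V\cap U_b$, use $(u,v)\mapsto(su,v)$.** The factor $u$ of $f$ winds once. The other factors have no zero on the disc $\{(su,v):|s|\le1\}$, so they do not wind. Thus $m=1$.
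* **On $U_b$, use $(u,v)\mapsto(su,\ b+s(v-b))$.** Put $X=(0,b)\in H\setminus\{P\}$. The $m_X$ linear factors of $f$ vanishing at $X$ are each multiplied by $s$. The other factors have no zero in the bidisc $|u|<\varepsilon$, $|v-b|<2\delta$. Thus $U_b$ is preserved, and $m=m_X$.

By hypothesis the Lemma applies to all these sets. Put $U=\bigsqcup_bU_b$. Since $\rho$ has finite order, taking $\lambda$-eigenspaces preserves exactness, and Mayer–Vietoris gives an exact sequence

$$
0=H^0(\widetilde U\cap\widetilde V)_\lambda\longrightarrow H^1(\widetilde T)_\lambda\longrightarrow H^1(\widetilde U)_\lambda\oplus H^1(\widetilde V)_\lambda=0 .
$$

Hence $H^1(\widetilde T)_\lambda=0$.

### Step 2. One line of the pencil detects the eigenspace

Let $S$ be the finite set of values of $u$ for which $ug(u)=0$ or two of the $r$ points $a_ju+b_j$ coincide. Put

$$
W=\{(u,v): u\notin S,\ f(u,v)\ne0\}.
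$$

The projection $u:W\to\mathbb C\setminus S$ is a fiber bundle, by isotopy extension: its fiber is a plane with $r$ punctures that move smoothly without colliding. Its composite $\pi:\widetilde W\to\mathbb C\setminus S$ with the covering map is therefore also a fiber bundle.

Let $C$ be the fiber of $\pi$ over a point $u_0\notin S$ with $|u_0|<\varepsilon$. Then $C\subset\widetilde T$. The curve $C=\{w^d=f(u_0,v)\neq0\}$ is connected, because $f(u_0,v)$ has $r\ge1$ simple roots and circling one of them permutes the $d$ sheets cyclically. So we have an exact sequence

$$
\pi_1(C)\longrightarrow\pi_1(\widetilde W)\longrightarrow\pi_1(\mathbb C\setminus S)\longrightarrow1 .
$$

Applying $\operatorname{Hom}(-,\mathbb C)$ shows that every class in $H^1(\widetilde W)$ that vanishes on $C$ is pulled back by $\pi$. Such a class is $\rho$-invariant, since $\pi\circ\rho=\pi$.

Now let $\alpha\in H^1(F)_\lambda$. By Step 1 it vanishes on $\widetilde T$, hence on $C$. So $\alpha|_{\widetilde W}$ is $\rho$-invariant, and as $\lambda\ne1$ it is zero. Finally, $F\setminus\widetilde W$ lies over finitely many lines, so it has real codimension two in the manifold $F$. Every loop in $F$ can therefore be moved into $\widetilde W$, and $\alpha=0$. ∎

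## 3. The Aomoto complex

The second theorem of [BY] serves there as the step towards Theorem 1. We did not need it, but it has a short direct proof. The local equations $(*)$ below are known ([Fa], [PS2, Lemma 3.1]), and similar propagation arguments appear in [Sa] and [XYZ]. I claim no new idea in this section.

Write $\mathcal A=\{L_0,\dots,L_n\}$, where $d=n+1$ and an arbitrary line $L_0$ is put at infinity. Let $A^1$ be the $\mathbb F_p$-vector space with basis $e_1,\dots,e_n$. Let $A^2$ be the quotient of $\bigwedge^2A^1$ by the relations

* $e_j\wedge e_k$, for $L_j,L_k$ parallel;
* $(e_j-e_k)\wedge(e_j-e_l)$, for $L_j,L_k,L_l$ through a common affine point.

Put $\nu=e_1+\dots+e_n$. The Aomoto complex $(A^\bullet,\nu)$ is $\mathbb F_p\to A^1\to A^2$, with both maps given by multiplication by $\nu$.

**Theorem 3** ([BY, Theorem 1.7]). *Let $\mathcal A$ be essential and let $p$ be a prime dividing $d$. If some line $L_h$ contains at most one point of multiplicity divisible by $p$, then $H^1(A^\bullet,\nu)=0$.*

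The hypothesis $p\mid d$ is not repeated in the statement in [BY], but it is used in the proof there and cannot be dropped. For example, take $p=3$ and three concurrent affine lines. The line at infinity has only double points, yet $\nu\wedge(e_1-e_2)=-3\,e_1\wedge e_2=0$.

*Proof.* Let $\eta=\sum c_ie_i$ satisfy $\eta\wedge\nu=0$. Since $n=-1$ in $\mathbb F_p$, we may add a multiple of $\nu$ and assume $\sum c_i=0$. Put $c_0=0$. We claim that

$$
R(X,i):=\sum_{j:\,X\in L_j}(c_i-c_j)=0\qquad\text{whenever }X\in L_i. \tag{$*$}
$$

Suppose first that $X$ is affine. In the dual basis put $\sigma=\sum_{j:\,X\in L_j}e_j^*$. The alternating form $e_i^*\wedge\sigma$ kills $e_j\wedge e_k$ unless both lines pass through $X$. It also kills the relations at $X$, because $\sigma$ vanishes on both of their factors. So it descends to $A^2$. Its value on $\eta\wedge\nu=0$ is $R(X,i)$, which proves $(*)$ at affine points.

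Summing over the intersection points on $L_i$ gives $\sum_XR(X,i)=dc_i-\sum_jc_j=0$. For $i\geq1$, this proves $(*)$ at the one point of $L_i$ at infinity. The case $i=0$ then follows, since $\sum_{i:\,X\in L_i}R(X,i)=0$ by antisymmetry.

Now choose $P\in L_h$ so that $p\nmid m_X$ for all other points $X\in L_h$.

* If $L_i$ misses $P$, put $X=L_i\cap L_h$. Then $0=R(X,i)-R(X,h)=m_X(c_i-c_h)$, so $c_i=c_h$.
* If $L_i$ contains $P$, take a line $L_j$ missing $P$ and put $X=L_i\cap L_j$. Every line through $X$ other than $L_i$ misses $P$, so $0=R(X,j)=c_h-c_i$.

All the $c_i$ are therefore equal to $c_0=0$. ∎

## 4. The same argument for rank-one local systems

Let $\mathcal L$ be a rank-one local system on $M$ over any field. Let $t_L$ be its monodromy around $L\in\mathcal A$, and put $t_X=\prod_{L\ni X}t_L$.

**Theorem 4.** *Let $P\in H\in\mathcal A$. Suppose that $t_H\ne1$, and that $t_L\ne1$ for some line $L\in\mathcal A$ missing $P$. Then*

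$$
\dim H^1(M,\mathcal L)\le\sum_{X\in H\setminus\{P\},\ t_X=1}(m_X-2).
$$

*Proof.* Keep the sets of Section 2, and take all cohomology with coefficients in $\mathcal L$.

The sets $V$ and $V\cap U_b$ are products with a punctured disc, around which the monodromy is $t_H\neq1$. They are acyclic by the Künneth formula. Hence Mayer–Vietoris gives $H^1(T)\cong\bigoplus_bH^1(U_b)$.

Put $X=(0,b)$. By radial scaling, $U_b$ is homotopy equivalent to the complement in $\mathbb C^2$ of the $m_X$ lines through $X$. The coordinates $u$ and $(v-b)/u$ identify that complement with $\mathbb C^*\times Z$, where $Z$ is a plane with $m_X-1$ punctures. The monodromy around $\mathbb C^*$ is $t_X$.

If $t_X\ne1$, then $U_b$ is acyclic. If $t_X=1$, the monodromies around the punctures of $Z$ have product $t_H^{-1}\ne1$. Then $H^0(Z)=0$, and the Euler characteristic gives $\dim H^1(Z)=m_X-2$. By Künneth, $\dim H^1(U_b)=m_X-2$. Thus $\dim H^1(T)$ equals the sum in the theorem.

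Let $\Phi\subset T$ be the fiber of $W\to\mathbb C\setminus S$ over $u_0$. One of its punctures lies on $L$, so $H^0(\Phi)=0$. The five-term exact sequence of the bundle then shows that $H^1(W)\to H^1(\Phi)$ is injective. The map $H^1(M)\to H^1(W)$ is injective because $\pi_1(W)\to\pi_1(M)$ is onto. The composite $H^1(M)\to H^1(\Phi)$ factors through $H^1(T)$, which gives the bound. ∎

Over $\mathbb C$, the case where the sum is zero recovers [Xi, Theorem 1.5] and [BDY, Proposition 4.3]. For Milnor fibers of essential arrangements and $\lambda\ne1$, Theorem 4 is the bound of [CDO, Theorem 13] with any one summand omitted.
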